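\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vectorial Nonlinear Transmission]{Free boundary regularity in vectorial\\ nonlinear transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak solutions $u:B_1\subset\R^n\to\R^m$ of the nonlinear elliptic system
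\[
\ddiv\big(\cA(x,\nabla u)\chi_{D^c}+\cB(x,\nabla u)\chi_D\big)=0
\]
which agree with a $C^{1,\alpha}$ map on a measurable set $D$. Using energy estimates only, and with no a priori regularity of $D$, we prove that a flat non-degenerate interface is $C^{1,\alpha}$, and that $u$ is $C^{1,\alpha}$ on the other side as well. We deduce partial regularity for sets of finite perimeter, and a Caffarelli-type dichotomy for general linear systems in the plane. We also show that, when $n\ge3$, Lipschitz regularity alone is not transmitted by nonlinear systems, even across a hyperplane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this paper is the transmission problem
\begin{equation}\label{eq:main}
\ddiv\big(\cA(x,\nabla u)\chi_{D^c}+\cB(x,\nabla u)\chi_D\big)=0\quad\text{in }B_1,
\end{equation}
for vector-valued $u$. Suppose that $u$ is known to be regular in $D$. What can be said about $u$ outside $D$, and about the interface?

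The question comes from inverse problems. If two inclusions produce the same boundary measurement, or if an inclusion does not scatter some incident wave, then the solution continues regularly across a part of the interface, which thereby becomes a free boundary. The no-sign obstacle problem $\Delta U=\chi_{D^c}$, $\nabla U=0$ in $D$, is a special case: take $\cA(\xi)=\xi$, $\cB(\xi)=2\xi$ and $u=x+\nabla U$.

Figalli, Kim and Shahgholian \cite{FKS} proved that, for linear systems, a gradient bound in an arbitrary open set $D$ makes $u$ locally Lipschitz. Two of the problems they left open concern systems. The first \cite[Section 4.2]{FKS} is to obtain regularity of the free boundary when $u$ is affine, or $C^{1,\alpha}$, in $D$, if possible by energy methods. The second \cite[Question 2]{FKS} is whether Lipschitz regularity is transmitted by nonlinear systems, which they expected when the interface is a hyperplane. We give such an energy method, valid for nonlinear systems and measurable sets, and we answer the second question in the negative.

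For scalar equations, Athanasopoulos, Caffarelli and Salsa \cite{ACS} proved regularity of non-degenerate free boundaries which are Lipschitz, or flat with an $\e$-monotone solution. See \cite{AI} for the plane, \cite{AM} for interfaces given by level sets, and \cite{CVX,KSS24} for non-scattering media with $C^{1,\alpha}$ or Lipschitz boundary. Corners in elastic scattering are studied in \cite{KSS26}. The improvement of flatness in \cite{ACS,AM} rests on comparison principles, as does the one in \cite{DT} for the vectorial Bernoulli problem governed by the Laplacian. Free boundaries have been analysed without comparison in the Signorini problem for the Lam\'e system \cite{And}, and in a planar fourth order problem \cite{LN}. For Bernoulli problems governed by general systems, the optimal regularity of minimisers was obtained recently in \cite{DHN}.

Our proof follows De Giorgi's scheme of excess decay. It has three ingredients. The first is a Caccioppoli inequality across the unknown interface, which holds because the flux of a half-space solution is tangential. The second is a slicing argument, which shows that a phase with small excess is an epigraph up to a quadratic error. The third is that the linearised problem is coercive for every system in our class.

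\subsection{Definitions and standing assumptions}
We fix $n\geq2$, $m\geq1$, $\alpha,\lambda\in(0,1)$ and $\Lambda\geq1$. We write $x=(x',x_n)$, $B_r'$ for balls in $\R^{n-1}$, and $(w)_{x,r}$ for the average of $w$ over $B_r(x)$, omitting $x$ when $x=0$. Gradients are $m\times n$ matrices. The maps $\cA,\cB:B_1\times\R^{m\times n}\to\R^{m\times n}$ satisfy the following conditions, which we state for $\cA$.
\begin{enumerate}[(i)]
\item (Ellipticity) $\partial_\xi\cA(x,\xi)\zeta\cdot\zeta\geq\lambda|\zeta|^2$.
\item (Boundedness) $|\cA(x,0)|+|\partial_\xi\cA(x,\xi)|\leq\Lambda$.
\item (Regularity) $\partial_\xi\cA(x,\cdot)$ is $\Lambda$-Lipschitz, and
\[
|\cA(x,\xi)-\cA(y,\xi)|\leq\Lambda(1+|\xi|)|x-y|^\alpha .
\]
\end{enumerate}
No symmetry or variational structure is required. The system is \emph{linear} if $\cA=A(x)\xi$ and $\cB=B(x)\xi$.

Let $D\subset B_1$ be measurable and $\Omega=B_1\setminus D$. Inclusions involving $D$ or $\Omega$ are understood up to null sets. Except in Theorem \ref{thm:counter}, $u\in W^{1,2}(B_1;\R^m)$ is a weak solution of \eqref{eq:main} such that
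\[
u=f\ \text{ a.e. in }D,\qquad \norm{f}_{C^{1,\alpha}(B_1)}\leq\Lambda .
\]
The \emph{free boundary} $\Gamma$ consists of the points all of whose neighbourhoods meet both $D$ and $\Omega$ in positive measure. A point of $\Gamma$ is \emph{regular} if, near it, $\Omega$ is the epigraph of a $C^{1,\alpha}$ function and $u$ is $C^{1,\alpha}$ up to $\Gamma$ from each side.

Non-degeneracy is measured by the jump of the flux,
\[
F(x)=\cB(x,\nabla f(x))-\cA(x,\nabla f(x)).
\]
For a unit vector $\nu$, ellipticity gives a unique $p=p_x(\nu)\in\R^m$ with
\begin{equation}\label{eq:p}
\cA(x,\nabla f(x)+p\otimes\nu)\,\nu=\cB(x,\nabla f(x))\,\nu .
\end{equation}
It is Lipschitz in $\nu$ and $\alpha$-H\"older in $x$, and $|p|$ is comparable to $|F(x)\nu|$. We set $P_x(\nu)=p_x(\nu)\otimes\nu$. This is the jump of $\nabla u$ across a smooth interface with normal $\nu$.

\subsection{Main Results}
The central result is the following.

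\begin{theorem}\label{thm:flat}
For every $\kappa>0$ there is $\e>0$, depending only on $n$, $m$, $\alpha$, $\lambda$, $\Lambda$ and $\kappa$, with the following property. Let $B_r(x_0)\subset B_1$ with $r\leq\e$, let $\nu$ be a unit vector with $|F(x_0)\nu|\geq\kappa$, and let $H=\{(x-x_0)\cdot\nu>0\}$. Assume that
\begin{equation}\label{eq:close}
\int_{B_r(x_0)}\Big(|\nabla(u-f)-P_{x_0}(\nu)\chi_H|^2+|\chi_\Omega-\chi_H|\Big)\,dx\leq\e r^n,
\end{equation}
and that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $|F(x_0)e|\geq\kappa$ for all unit vectors $e$;
\item $\ddiv\cB(x,\nabla f)=0$ in $B_r(x_0)$, and $\Omega\cap B_r(x_0)\subset\{(x-x_0)\cdot\nu>-\e r\}$;
\item $|\Omega\cap B_\rho(y)|\geq\kappa\rho^n$ whenever $y\in\Gamma$ and $B_\rho(y)\subset B_r(x_0)$.
\end{enumerate}
Then, in $B_{r/4}(x_0)$, $\Omega$ is the epigraph of a $C^{1,\alpha}$ function in the direction $\nu$, and $u$ is $C^{1,\alpha}$ in $\Omega$ up to $\Gamma$. If $\cA$, $\cB$ and $f$ are smooth, or analytic, then so is $\Gamma\cap B_{r/4}(x_0)$.
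\end{theorem}

Case (b) is the continuation property of inverse problems. It allows $m=1$, and no sign or monotonicity of $u-f$ is assumed. The theorem is false if (a)--(c) are all omitted; see Section \ref{sec:discuss}.

In the next two results we set $\Gamma_0=\{x\in\Gamma:\operatorname{rank}F(x)=n\}$, and $\partial^*D$ denotes the reduced boundary.

\begin{theorem}\label{thm:perimeter}
\begin{enumerate}[\rm(i)]
\item Let the system be linear and $x_0\in\Gamma_0$. If $(D-x_0)/r_k$ converges locally in measure to a half-space $\{x\cdot\nu<0\}$ for some $r_k\to0$, then $x_0$ is regular. In particular, if $D$ has finite perimeter, every point of $\partial^*D\cap\Gamma_0$ is regular.
\item For nonlinear systems, if $\alpha\geq\frac12$ and $D$ has finite perimeter, then $\cH^{n-1}$-almost every point of $\partial^*D\cap\Gamma_0$ is regular.
\end{enumerate}
\end{theorem}

For two classes of systems we obtain Caffarelli's dichotomy, with no information at all on the size or the flatness of $\partial D$.

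\begin{theorem}\label{thm:dichotomy}
Let the system be linear, $D$ be open, and $x_0\in\Gamma_0$. Assume that either
\begin{enumerate}[\rm(i)]
\item $n=2$, $D$ has finitely many components, and $\ddiv(B\nabla f)=0$ in $B_1$; or
\item $A(x_0)$ is decoupled, that is, $A(x_0)\xi=\xi M$ for some $n\times n$ matrix $M$.
\end{enumerate}
Then either $x_0$ is regular, or $D$ has Lebesgue density zero at $x_0$.
\end{theorem}

Our last result answers \cite[Question 2]{FKS}.

\begin{theorem}\label{thm:counter}
For every $n\geq3$ there are $m$, a smooth map $\cA=\cA(\xi)$ whose derivative is bounded and uniformly positive definite, and a weak solution $u\in W^{1,2}_{\rm loc}(\R^n;\R^m)$ of \eqref{eq:main}, with $\cB=\cA$ and $D=\{x_n<0\}$, such that $\nabla u\in L^\infty(D)$ but $\nabla u$ is unbounded in every neighbourhood of the origin.
\end{theorem}

\begin{remark}
Theorems \ref{thm:flat}--\ref{thm:dichotomy} cover linear elasticity, including anisotropic media. Adding the null Lagrangian $\delta((\operatorname{tr}\xi)I-\xi^T)$ to both $\cA$ and $\cB$ changes neither the equation nor $F$. For small $\delta>0$, it turns a tensor which is positive on symmetric matrices into one satisfying the ellipticity condition above.
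\end{remark}

\subsection{Organisation of the paper}
Theorem \ref{thm:flat} is proved in Section \ref{sec:flat}, Theorems \ref{thm:perimeter} and \ref{thm:dichotomy} in Section \ref{sec:structure}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}. Section \ref{sec:discuss} contains examples and open questions. The Appendix treats the linearised problem, higher regularity, and an extension lemma.

\section{Proof of Theorem \ref{thm:flat}: flat free boundaries}\label{sec:flat}

Constants which depend only on $n,m,\alpha,\lambda,\Lambda,\kappa$ are called universal, and are denoted by $C$ and $c$. Set
\[
v=u-f,\qquad g=\cB(x,\nabla f),\qquad a(x,\xi)=\cA(x,\nabla f+\xi)-g .
\]
Then $a(x,0)=-F(x)$, both $v$ and $\nabla v$ vanish a.e.\ in $D$, and
\begin{equation}\label{eq:v}
\ddiv\big(\chi_\Omega\,a(x,\nabla v)+g\big)=\ddiv\big(a(x,\nabla v)+F\chi_D+g\big)=0 .
\end{equation}
In this equation we subtract a constant from $g$, so that $g(0)=0$. Relation \eqref{eq:p} reads $a(x,P_x(\nu))\nu=0$. Let $\mu$ be the least constant such that
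\[
|a(x,\xi)-a(y,\xi)|+|g(x)-g(y)|\leq\mu(1+|\xi|)|x-y|^\alpha .
\]
The rescaling $v(y+\rho x)/\rho$ preserves this structure and multiplies $\mu$ by at most $\rho^\alpha$. Hence we may assume that $B_r(x_0)=B_1$, $\nu=e_n$ and $\mu\leq C\e^\alpha$.

We call a solution of \eqref{eq:v} in $B_1$ \emph{admissible for $\nu$} if $|F(x)\nu|\geq\kappa/2$ in $B_1$ and one of the following holds: (a) $|F(x)e|\geq\kappa/2$ for all $x\in B_1$ and $|e|=1$; (b) $\ddiv g=0$; (c) the density bound of Theorem \ref{thm:flat}(c). Admissibility is preserved when we rescale from a smaller ball. We write
\[
\Phi(x,\rho)=\big(|\nabla v-(\nabla v)_{x,\rho}|^2\big)_{x,\rho},\qquad
J(\rho)=(|\nabla v|^2)_\rho,\qquad \vartheta(\rho)=(\chi_\Omega)_\rho,
\]
and $\Phi(\rho)=\Phi(0,\rho)$.

Two inequalities will be used repeatedly. Let $\eta$ be Lipschitz, with $0\leq\eta\leq1$ and $\eta v$ compactly supported in $B_\rho$. Testing \eqref{eq:v} with $\eta^2v$, whose gradient vanishes in $D$, gives
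\begin{equation}\label{eq:energy}
\int\eta^2|\nabla v|^2\leq C\int|v|^2|\nabla\eta|^2+C\mu^2\rho^{2\alpha}\,|\Omega\cap B_\rho\cap\{\eta>0\}| .
\end{equation}
Next, \eqref{eq:v} says that $F(0)\nabla\chi_D=\ddiv R$, where $|R|\leq C(|\nabla v|+\mu|x|^\alpha)$. In case (a) the matrix $F(0)$ has a bounded left inverse. Ne\v{c}as' inequality $\norm{w-(w)_\rho}_{L^2(B_\rho)}\leq C\norm{\nabla w}_{H^{-1}(B_\rho)}$, applied to $\chi_D$, then gives
\begin{equation}\label{eq:necas}
\vartheta(\rho)(1-\vartheta(\rho))\leq C\big(J(\rho)+\mu^2\rho^{2\alpha}\big).
\end{equation}

The first lemma describes the solution where one phase dominates.

\begin{lemma}\label{lem:interior}
Given $M\geq1$, there is $\e_0>0$ such that the following holds if $\mu+\Phi(1)\leq\e_0$ and $|(\nabla v)_1|\leq M$. Here the constants may also depend on $M$.
\begin{enumerate}[\rm(i)]
\item If $|(v)_1|\geq1/\e_0$, then $D$ has density zero at the origin.
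\item If $|D\cap B_1|=0$, then $\Phi(\rho)\leq C(\Phi(1)+\mu^2)\rho^{2\alpha}$ for $\rho\leq1$.
\item In case {\rm(a)}, if $J(1)+\vartheta(1)\leq\e_0$, then $\Omega$ has density zero at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical excess decay for autonomous systems \cite[Chapter VI]{Gia}: solutions of $\ddiv a(0,\nabla v_0)=0$ satisfy $\Phi(\theta\rho)\leq C\theta^2\Phi(\rho)$, provided $\Phi(\rho)$ is below a threshold depending on $\theta\in(0,\frac12)$.

Write \eqref{eq:v} as $\ddiv(a(0,\nabla v)+G)=0$, with
\[
G=a(x,\nabla v)-a(0,\nabla v)+F\chi_D+g,
\]
and let $v_0$ solve the autonomous system in $B_\rho$ with the boundary values of $v$. By monotonicity, $\norm{\nabla v-\nabla v_0}_{L^2}\leq C\norm G_{L^2}$, and the excess of $v_0$ in $B_\rho$ is at most $C\Phi(\rho)$. Fixing a small universal $\theta$, we obtain
\begin{equation}\label{eq:intdecay}
\Phi(\theta\rho)\leq\tfrac12\theta^{2\alpha}\Phi(\rho)+C\mu^2\rho^{2\alpha}(1+J(\rho))+C(1-\vartheta(\rho))
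\end{equation}
whenever $\Phi(\rho)$ is universally small.

Suppose that $J(\theta^i)\leq(M+1)^2$ for all $i\leq j$. In the situation of (i), Poincar\'e's inequality gives $|(v)_{\theta^i}-(v)_1|\leq C$, so that $|(v)_{\theta^i}|\geq1/(2\e_0)$. As $v=0$ in $D$, the same inequality yields
\[
1-\vartheta(\theta^i)\leq C\e_0^2\theta^{2i}\qquad(i\leq j).
\]
In the situation of (ii) this term vanishes. Thus \eqref{eq:intdecay} gives $\Phi(\theta^i)\leq C\e_0\theta^{2\alpha i}$ for $i\leq j+1$. The averages of $\nabla v$ then move by at most $C\e_0^{1/2}$ in total, and so $J(\theta^{j+1})\leq(M+1)^2$. By induction these bounds hold for every $j$. This proves (i), and (ii) follows by iterating \eqref{eq:intdecay}.

For (iii), if $\vartheta(\rho)\leq\frac12$, the H\"older and Sobolev--Poincar\'e inequalities give $(|v|^2)_\rho\leq C\vartheta(\rho)^{1/n}\rho^2J(\rho)$. By \eqref{eq:energy},
\[
J(\rho/2)\leq C\vartheta(\rho)^{1/n}J(\rho)+C\mu^2\rho^{2\alpha}.
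\]
Fix $\vartheta_0\leq2^{-n-1}$ with $C\vartheta_0^{1/n}\leq\frac12$. If $\vartheta(\rho)\leq\vartheta_0$, then $\vartheta(\rho/2)\leq\frac12$, and \eqref{eq:necas} bounds $\vartheta(\rho/2)$ by $C(J(\rho/2)+\mu^2\rho^{2\alpha})$. For small $\e_0$, induction gives $\vartheta(2^{-j})\leq\vartheta_0$ for all $j$. It follows that $J(2^{-j})\to0$, and hence $\vartheta(2^{-j})\to0$.
\end{proof}

We can now pass from closeness in measure to closeness in distance.

\begin{lemma}\label{lem:clean}
There is a universal $\delta_1\in(0,\frac1{16}]$ with the following property. Let $(v_k,\Omega_k)$ be admissible for $e_n$, with $\mu_k\to0$. Assume that, for some $p\neq0$ and $|t|\leq\delta_1$,
\[
v_k\to p\,(x_n-t)_+\ \text{ in }W^{1,2}(B_1),\qquad\chi_{\Omega_k}\to\chi_{\{x_n>t\}}\ \text{ in }L^1(B_1).
\]
In case {\rm(b)}, assume also that $\Omega_k\subset\{x_n>-\delta_1\}$. Then, for every $\delta>0$ and all large $k$,
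\[
B_{3/4}\cap\{x_n>t+\delta\}\subset\Omega_k\cap B_{3/4}\subset\{x_n>t-\delta\}.
\]
\end{lemma}

\begin{proof}
Fix $\rho<\min\{\delta,\frac14\}$ so small that $|p|\delta/\rho\geq2/\e_0$, with $\e_0$ given by Lemma \ref{lem:interior} for $M=|p|+1$. For large $k$, Lemma \ref{lem:interior}(i) applies in $B_\rho(y)$ for every $y\in B_{3/4}$ with $y_n>t+\delta$. By Lebesgue's density theorem, this gives the first inclusion.

In case (a), the second inclusion follows in the same way from Lemma \ref{lem:interior}(iii). In case (c), if it failed, the convex set $B_{3/4}\cap\{x_n<t-\delta\}$ would meet both phases, and so would contain a point $y$ of the free boundary. The bound $|\Omega_k\cap B_\rho(y)|\geq\kappa\rho^n$ is then impossible for large $k$.

Consider case (b), and drop the index $k$. Let $b=F(0)e_n/|F(0)e_n|$. For $|y'|\leq\frac34$, set
\[
\zeta(x)=x_n+s|x'-y'|,\qquad K_l=\{\zeta<l\},\qquad Y(l)=\int_{K_l\cap\Omega}|\nabla v|^2 .
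\]
We fix a universal $s\in(0,1]$ such that $b\cdot F(0)\nabla\zeta\geq\kappa/4$, and take $\delta_1=s/16$. For $l\leq t$, the set $K_l\cap\Omega$ is then compactly contained in $B_1$.

Since $\ddiv g=0$, the field $\chi_\Omega a(x,\nabla v)$ is divergence free, and we can test it with $b\,(l-\zeta)_+$. As $a(x,\nabla v)=-F(0)+O(\mu+|\nabla v|)$, we find $|\Omega\cap K_l|\leq C\int_{K_l\cap\Omega}|\nabla v|$. Therefore
\[
|\Omega\cap K_l|\leq CY(l).
\]
The Sobolev inequality in the cone $K_l$, for $v$ extended by zero, gives $\int_{K_l}|v|^2\leq C|\Omega\cap K_l|^{1/n}Y(l)$. Let $l_j=t-\delta(1-2^{-j})$ and $Y_j=Y(l_j)$. Using \eqref{eq:energy} with a cut-off function of $\zeta$, we get
\[
Y_{j+1}\leq C\delta^{-2}4^jY_j^{1+1/n}+C\mu^2Y_j .
\]
As $k\to\infty$, both $\mu$ and $Y_0$ tend to zero, uniformly in $y'$. For large $k$, induction thus gives $Y_j\leq4^{-nj}Y_0$. Hence $|\Omega\cap K_{t-\delta}|=0$ for every $y'$, which is the second inclusion.
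\end{proof}

We say that $\Omega$ is \emph{$\delta$-flat} in $B_\rho(x)$ in the direction $\nu$ if, inside this ball, it contains $\{(y-x)\cdot\nu>\delta\rho\}$ and is contained in $\{(y-x)\cdot\nu>-\delta\rho\}$. The \emph{excess} is
\[
E(x,\rho,\nu)=\rho^{-n}\int_{\Omega\cap B_\rho(x)}|\nabla v-P_x(\nu)|^2,\qquad E(\rho,\nu)=E(0,\rho,\nu).
\]

\begin{lemma}\label{lem:flatter}
Let $(v,\Omega)$ be admissible for $\nu$ and $\delta_1$-flat in $B_1$ in the direction $\nu$, with $0\in\Gamma$. Given $\delta>0$, if $E(1,\nu)+\mu$ is smaller than a constant depending only on $\delta$ and on universal quantities, then $\Omega$ is $\delta$-flat in $B_{3/4}$ in the direction $\nu$.
\end{lemma}

\begin{proof}
Take $\nu=e_n$ and a sequence along which $E+\mu\to0$. Up to a subsequence, $p_k\to p\neq0$, $v_k\rightharpoonup v_0$ in $W^{1,2}$, and $\chi_{\Omega_k}\rightharpoonup\chi$ with $0\leq\chi\leq1$. We have $\nabla v_0=\chi\,p\otimes e_n$ and $(1-\chi)v_0=0$.

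Thus $v_0=p\,\sigma(x_n)$, where $\sigma$ is non-decreasing, $\sigma=0$ below $-\delta_1$, and $\sigma'=1$ where $\sigma>0$ and above $\delta_1$. It follows that $\sigma=(x_n-t)_+$ with $|t|\leq\delta_1$. In particular $\chi$ is a characteristic function, so $\chi_{\Omega_k}$ and $\nabla v_k$ converge strongly. We conclude by Lemma \ref{lem:clean}, which also forces $t=0$, since the origin belongs to every free boundary.
\end{proof}

The next lemma is the Caccioppoli inequality. It bounds the excess by two notions of height, one for the solution and one for the phase.

\begin{lemma}\label{lem:cacc}
Let $|\nu|=1$, $|t|\leq\rho\leq1$, $\ell=x\cdot\nu-t$, $H=\{\ell>0\}$, $p=p_0(\nu)$ and $z=v-p\ell$. If $\mu$ is universally small, then
\[
\int_{\Omega\cap B_{\rho/2}}|\nabla z|^2\leq\frac C{\rho^2}\int_{\Omega\cap B_\rho}|z|^2+\frac C\rho\int_{(\Omega\triangle H)\cap B_\rho}|\ell|+C\rho^n\mu^\beta
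\]
with $\beta=1$. We can take $\beta=2$ if, in $B_\rho$, $\Omega$ is the epigraph of a $1$-Lipschitz function in the direction $\nu$.
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. Let $\Sigma=a(0,p\otimes\nu)$, so that $\Sigma\nu=0$. We test \eqref{eq:v} with $\vp=\eta^2z$, where $\eta\in C_c^\infty(B_{3/4})$ is a cut-off function equal to $1$ in $B_{1/2}$:
\begin{multline*}
\int_\Omega(a(0,\nabla v)-\Sigma)\cdot\nabla\vp=-\int_\Omega\Sigma\cdot\nabla\vp\\
-\int_\Omega\big(a(x,\nabla v)-a(0,\nabla v)+g\big)\cdot\nabla\vp-\int_Dg\cdot\nabla\vp .
\end{multline*}
The left side is at least $\frac\lambda2\int_\Omega\eta^2|\nabla z|^2-C\int_\Omega|z|^2$.

The key term is the first one on the right. Since $\nabla(\eta^2v)$ vanishes in $D$, we have $\int_\Omega\Sigma\cdot\nabla(\eta^2v)=0$. Using $\Sigma\nu=0$, we obtain
\[
-\int_\Omega\Sigma\cdot\nabla\vp=\int_\Omega\ell\,(\Sigma^Tp)\cdot\nabla\eta^2=\int(\chi_\Omega-\chi_H)\,\ell\,(\Sigma^Tp)\cdot\nabla\eta^2 ,
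\]
where the last equality holds because $\Sigma^Tp$ is tangent to $\partial H$. This is at most $C\int_{(\Omega\triangle H)\cap B_1}|\ell|$.

In the second term the bracket is bounded by $C\mu(1+|\nabla z|)$, so this term is handled by Young's inequality. In the third term $\vp=-\eta^2p\ell$, so it is at most $C\mu$. This proves the inequality with $\beta=1$.

If $\Gamma$ is a Lipschitz graph, we use that $\ddiv g=0$ below it. The third term is then at most
\[
C\mu\int_{\Gamma\cap B_{3/4}}|\ell|\,d\cH^{n-1}\leq C\mu^2+C\int_{\Gamma\cap B_{3/4}}\ell^2\,d\cH^{n-1}.
\]
The segment parallel to $\nu$ which joins a point of $\Gamma\cap B_{3/4}$ to $\partial H$ lies in $\Omega\triangle H$ as long as it stays in $B_1$. Integrating along these segments bounds the last integral by $C\int_{(\Omega\triangle H)\cap B_1}|\ell|$.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:decay}
There are universal constants $\theta\in(0,\frac18)$, $\e_1>0$ and $C_1$ with the following property. Let $(v,\Omega)$ be as in Lemma \ref{lem:flatter}, with $E(1,\nu)+\mu\leq\e_1$. Then there is a unit vector $\nu'$ such that $\Omega$ is $\delta_1$-flat in $B_\theta$ in the direction $\nu'$, and
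\[
|\nu'-\nu|^2\leq C_1\big(E(1,\nu)+\mu^\beta\big),\qquad E(\theta,\nu')\leq\tfrac12\theta^{2\alpha}E(1,\nu)+C_1\mu^\beta,
\]
with $\beta=1$. We can take $\beta=2$ if, in $B_1$, $\Omega$ is the epigraph of a $\frac12$-Lipschitz function in the direction $\nu$.
\end{lemma}

\begin{proof}
Let $\nu=e_n$; the value of $\theta$ will be fixed at the end. Suppose that the conclusion fails, with $C_1=k$, for solutions $(v_k,\Omega_k)$ such that $\e_k^2=E_k(1,e_n)\to0$ and $\mu_k\to0$.

Let $Z=B'_{1/2}\times(-\frac12,\frac12)$ and $Z^+=Z\cap\{x_n>0\}$. By Lemma \ref{lem:flatter}, there are $\delta_k\to0$ such that
\[
Z\cap\{x_n>\delta_k\}\subset\Omega_k\cap Z\subset\{x_n>-\delta_k\}.
\]
Since the choice $\nu'=e_n$ fails, we have $\theta^{-n}\e_k^2>k\mu_k^\beta$. Thus $\mu_k^\beta=o(\e_k^2)$, and in particular $\mu_k=o(\e_k)$. Let $p_k$ be the vector \eqref{eq:p} for $x=0$ and $\nu=e_n$, and set
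\[
\Sigma_k=a_k(0,p_k\otimes e_n),\qquad A_k=\partial_\xi a_k(0,p_k\otimes e_n).
\]
Along a subsequence, these converge to $p$, $\Sigma$ and $A$, with $|p|\geq c$ and $\Sigma e_n=0$.

\emph{Step 1: slicing.} For a.e.\ $x'$, the function $v_k(x',\cdot)$ is absolutely continuous and vanishes below $-\delta_k$. Let $\phi_k(x')$ be its largest zero in $[-\delta_k,\delta_k]$. Then $G_k=Z\cap\{x_n>\phi_k\}$ is contained in $\Omega_k$, and the remainder $S_k=(\Omega_k\cap Z)\setminus G_k$ lies in $\{|x_n|\leq\delta_k\}$.

Let $I$ be the section of $S_k$ above $x'$. Since $v_k(x',\phi_k)=0$, we have $\int_I\partial_nv_k=0$. Hence $|p_k||I|\leq\int_I|\partial_nv_k-p_k|$, and so
\[
|p_k|^2|I|\leq\int_I|\partial_nv_k-p_k|^2 .
\]
Also, $|v_k|\leq\int_I|\partial_nv_k|$ on $I$. Integrating in $x'$, we get
\begin{equation}\label{eq:S}
|S_k|\leq C\e_k^2,\qquad\int_{S_k}|v_k|^2\leq C\delta_k^2\int_{S_k}|\nabla v_k|^2\leq C\delta_k^2\e_k^2 .
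\end{equation}

\emph{Step 2: compactness.} Let $t_k$ be the average of $\phi_k$, so that $|t_k|\leq\delta_k$, and define
\[
w_k=\frac{v_k-p_k(x_n-t_k)}{\e_k},\qquad h_k=\frac{\phi_k-t_k}{\e_k}.
\]
Then $\int_{\Omega_k}|\nabla w_k|^2=1$ and $w_k(x',\phi_k)=-p_kh_k$. Integration along vertical lines gives, in $G_k$,
\begin{equation}\label{eq:column}
|w_k(x)+p_kh_k(x')|\leq(x_n+\delta_k)^{1/2}\gamma_k(x'),\qquad\norm{\gamma_k}_{L^2(B'_{1/2})}\leq1 .
\end{equation}
As $h_k$ has zero average, the average of $w_k$ over $Z\cap\{x_n>\frac14\}$ is bounded. By Poincar\'e's inequality, $w_k$ is universally bounded in $W^{1,2}(Z\cap\{x_n>\delta_k\})$. A subsequence therefore converges to some $w\in W^{1,2}(Z^+)$, weakly in $W^{1,2}(Z\cap\{x_n>s\})$ for each $s>0$, and $\norm w_{W^{1,2}(Z^+)}\leq C$.

The traces on $\{x_n=s\}$ converge strongly in $L^2$. Letting $k\to\infty$ and then $s\to0$ in \eqref{eq:column}, we see that $h_k$ is a Cauchy sequence in $L^2(B'_{1/2})$, and that its limit $h$ satisfies $w(\cdot,0)=-ph$. Inequality \eqref{eq:column} also gives $\int_{G_k\cap\{x_n<s\}}|w_k|^2\leq Cs$ for $s\geq\delta_k$. Hence
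\begin{equation}\label{eq:conv}
\chi_{G_k}w_k\to\chi_{Z^+}w,\qquad\chi_{\Omega_k}\nabla w_k\rightharpoonup\chi_{Z^+}\nabla w\qquad\text{in }L^2(Z).
\end{equation}

\emph{Step 3: the limit problem.} Let $\vp\in C_c^\infty(Z;\R^m)$. Expanding $a_k(0,\cdot)$ at $p_k\otimes e_n$ in \eqref{eq:v}, we obtain
\[
\e_k\int_{\Omega_k}A_k\nabla w_k\cdot\nabla\vp+\int_{\Omega_k}\Sigma_k\cdot\nabla\vp=O(\e_k^2+\mu_k)=o(\e_k).
\]
The integral of $\Sigma_k\cdot\nabla\vp$ over $\{x_n>t_k\}$ vanishes, because $\Sigma_ke_n=0$. By \eqref{eq:S}, the second term above is therefore
\[
-\int_{B'_{1/2}}\int_{t_k}^{\phi_k}\Sigma_k\cdot\nabla\vp+O(\e_k^2)=-\e_k\int_{B'_{1/2}}h_k\,\Sigma_k\cdot\nabla\vp(x',0)+o(\e_k).
\]
Dividing by $\e_k$ and passing to the limit, we arrive at
\begin{equation}\label{eq:lin}
\int_{Z^+}A\nabla w\cdot\nabla\vp=\int_{B'_{1/2}}h\,\Sigma\cdot\nabla\vp(x',0),\qquad w(\cdot,0)=-ph .
\end{equation}
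By Lemma \ref{lem:linear}, $w$ is smooth up to $\{x_n=0\}$, with $\norm w_{C^2(B_{1/4}\cap Z^+)}\leq C$. Let $\bar w$ and $\bar h$ be the first order Taylor polynomials of $w$ and $h$ at the origin, and set $\tau=(\nabla'h(0),0)$. Then \eqref{eq:lin} gives
\begin{equation}\label{eq:taylor}
\bar w=\partial_nw(0)\,x_n-p\bar h,\qquad A\big(\partial_nw(0)\otimes e_n-p\otimes\tau\big)e_n=\Sigma\tau .
\end{equation}

\emph{Step 4: the new half-space.} Define
\[
\nu_k=\frac{e_n-\e_k\tau}{|e_n-\e_k\tau|},\qquad\ell_k=\frac{x_n-t_k-\e_k\bar h(x')}{|e_n-\e_k\tau|},\qquad H_k=\{\ell_k>0\},
\]
and let $p_k'$ solve $a_k(0,p_k'\otimes\nu_k)\nu_k=0$. Expanding this relation to first order, we see that $(p_k'-p_k)/\e_k$ converges to the solution $q$ of $A(q\otimes e_n-p\otimes\tau)e_n=\Sigma\tau$. This solution is unique by ellipticity, so $q=\partial_nw(0)$ by \eqref{eq:taylor}. Consequently,
\[
p_k'\ell_k=p_k(x_n-t_k)+\e_k\bar w+o(\e_k)\quad\text{uniformly in }Z .
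\]
On $S_k$ we have $\ell_k\to0$ uniformly, so by \eqref{eq:S} this set contributes $o(\e_k^2)$ to the two integrals below. From \eqref{eq:conv} and the strong convergence of $h_k$, we get
\begin{align*}
\limsup_{k\to\infty}\e_k^{-2}\int_{\Omega_k\cap B_{2\theta}}|v_k-p_k'\ell_k|^2&\leq\int_{B_{2\theta}\cap Z^+}|w-\bar w|^2\leq C\theta^{n+4},\\
\limsup_{k\to\infty}\e_k^{-2}\int_{(\Omega_k\triangle H_k)\cap B_{2\theta}}|\ell_k|&\leq\frac12\int_{B'_{2\theta}}|h-\bar h|^2\leq C\theta^{n+3}.
\end{align*}
Lemma \ref{lem:cacc}, with $\rho=2\theta$, now gives $E_k(\theta,\nu_k)\leq(C\theta^2+o(1))\e_k^2$, where $C$ does not depend on $\theta$. We fix $\theta$ so that $C\theta^2<\frac12\theta^{2\alpha}$. Since $|\nu_k-e_n|\leq C\e_k$ and $\delta_k\to0$, the vector $\nu_k$ has all the required properties for large $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
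We write $o(1)$ for quantities which tend to zero with $\e$, uniformly over all solutions. By \eqref{eq:close} and Lemma \ref{lem:clean}, $\Omega$ is $o(1)$-flat in $B_{3/4}$ in the direction $e_n$. Hence Lemma \ref{lem:decay} applies in $B_{1/8}(x)$ for each $x\in\Gamma\cap B_{5/8}$.

Let $r_j=\theta^j/8$. Iterating the lemma, we find directions $\nu_j$, with $\nu_0=e_n$, such that $E_j=E(x,r_j,\nu_j)$ satisfies
\[
E_{j+1}\leq\tfrac12\theta^{2\alpha}E_j+C(\mu r_j^\alpha)^\beta,\qquad|\nu_{j+1}-\nu_j|^2\leq C\big(E_j+(\mu r_j^\alpha)^\beta\big),
\]
for the moment with $\beta=1$. These inequalities give $E_j\leq o(1)r_j^{\alpha\beta}$ and $|\nu_j-e_n|=o(1)$, so the hypotheses of the lemma persist at each step. The $\nu_j$ converge to some $\nu(x)$, and
\begin{equation}\label{eq:campanato}
E(x,\rho,\nu(x))\leq o(1)\,\rho^{\alpha\beta}\qquad\text{for all }\rho\leq\tfrac18 .
\end{equation}

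By Lemma \ref{lem:flatter} at the scales $r_j$, the flatness of $\Omega$ in $B_\rho(x)$ in the direction $\nu(x)$ is $o(1)$ for all $\rho\leq\frac1{16}$, and it tends to zero with $\rho$. It follows that $|x_n-y_n|\leq\frac1{10}|x-y|$ for all $x,y\in\Gamma\cap B_{5/8}$. The complement of $\Gamma$ is the disjoint union of two open sets, contained in $\Omega$ and in $D$ respectively, so every vertical line over $B'_{1/2}$ meets $\Gamma\cap B_{5/8}$. Thus, in $B_{1/2}$, $\Omega$ is the epigraph of a $\frac19$-Lipschitz function, whose graph has normal $\nu(x)$ at every point $x$.

We can now repeat the iteration with $\beta=2$ at all points of $\Gamma\cap B_{3/8}$, and obtain \eqref{eq:campanato} with exponent $2\alpha$. Comparing it at two such points gives $|P_x(\nu(x))-P_y(\nu(y))|\leq C|x-y|^\alpha$. Since $|p_x(\nu(x))|\geq c$ and both normals are close to $e_n$, we deduce that $\nu$ is $\alpha$-H\"older continuous. So the graph is $C^{1,\alpha}$.

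Finally, let $y\in\Omega\cap B_{1/4}$ and $d=\min\{\dist(y,\Gamma),\frac1{16}\}$. By \eqref{eq:campanato} at the nearest point of $\Gamma$, or by \eqref{eq:close} if $d=\frac1{16}$, we have $\Phi(y,d)\leq o(1)d^{2\alpha}$ and $|(\nabla v)_{y,d}|\leq C$. Lemma \ref{lem:interior}(ii) then gives $\Phi(y,\rho)\leq C\rho^{2\alpha}$ for $\rho\leq d$. For $d<\rho\leq\frac1{16}$, \eqref{eq:campanato} gives the same bound for the mean oscillation over $\Omega\cap B_\rho(y)$. By Campanato's criterion, $\nabla v$ is $C^{0,\alpha}$ up to $\Gamma$, where it equals $P_x(\nu(x))$. The last assertion of the theorem is Lemma \ref{lem:higher}.
\end{proof}

\section{Proof of Theorems \ref{thm:perimeter} and \ref{thm:dichotomy}: regular points}\label{sec:structure}

Let $x_0\in\Gamma_0$. Near $x_0$, condition (a) holds for some $\kappa>0$. Given $r_k\to0$, we write $v_k(x)=v(x_0+r_kx)/r_k$, $\Omega_k=(\Omega-x_0)/r_k$ and $a_0=a(x_0,\cdot)$.

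\begin{lemma}\label{lem:blowup}
Assume that $\chi_{\Omega_k}\to\chi_{\{x_n>0\}}$ in $L^1(B_1)$ and that $\Phi(x_0,r_k)$ is bounded. Then a subsequence of $v_k$ converges strongly in $W^{1,2}_{\rm loc}(B_1)$ to a map $v_0$ which vanishes in $\{x_n<0\}$. Moreover, if $p=p_{x_0}(e_n)$, then $\tilde v=v_0+p\min\{x_n,0\}$ solves $\ddiv a_0(\nabla\tilde v)=0$ in $B_1$.
\end{lemma}

\begin{proof}
Since $v_k$ and $\nabla v_k$ vanish on about half of $B_1$, the sequence is bounded in $W^{1,2}(B_1)$. Let $v_0$ be a weak limit. In the second form of \eqref{eq:v}, the term $F\chi_D+g$ converges strongly in $L^2$ after rescaling. Testing with $\eta^2(v_k-v_0)$ and using monotonicity, we obtain strong local convergence. Hence $\chi_{\{x_n>0\}}a_0(\nabla v_0)$ is divergence free. So is $\chi_{\{x_n<0\}}a_0(p\otimes e_n)$, by \eqref{eq:p}, and the sum of these two fields is $a_0(\nabla\tilde v)$.
\end{proof}

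\begin{proof}[Proof of Theorem \ref{thm:perimeter}]
(i) Let $\nu=-e_n$ or $e_n$, so that the limit of $\Omega_k$ is $\{x_n>0\}$. By \eqref{eq:v}, $\ddiv(A\nabla v)$ is the divergence of a bounded field. Thus $\nabla v$ is locally in $BMO$ (see \cite{Acq} and \cite[Lemma 2.1]{FKS}), and Lemma \ref{lem:blowup} applies. Now $\tilde v$ solves a linear elliptic system with constant coefficients, so it is analytic. It equals $px_n$ in the lower half ball, and hence everywhere. Therefore \eqref{eq:close} holds in $B_{r_k/2}(x_0)$ for large $k$, and $x_0$ is regular by Theorem \ref{thm:flat}(a).

(ii) We first find bounded blow-ups, by a fractional differentiability argument of the type used in \cite{DKM}. Let $\tau_yw=w(\cdot+y)-w$. Since $D$ has finite perimeter, $\int|\tau_y\chi_D|^2\leq C|y|$ locally. Apply $\tau_y$ to the second form of \eqref{eq:v} and test with $\eta^2\tau_yv$. As $\alpha\geq\frac12$, this gives $\int\eta^2|\tau_y\nabla v|^2\leq C|y|$, with $C$ now depending on $v$, $D$ and $\eta$. Hence $\int\Phi(x,r)\,dx\leq Cr$ on compact subsets of $B_1$.

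Suppose that the assertion fails. By De Giorgi's structure theorem, there is a compact set $K\subset\partial^*D\cap\Gamma_0$ of non-regular points, with $\cH^{n-1}(K)>0$, which lies in a $C^1$ hypersurface whose normal on $K$ is that of $D$. We have $\Phi(x,r)\leq C\Phi(y,2r)$ for $y\in B_r(x)$. Averaging in $y$ and using $\cH^{n-1}(K\cap B_r(y))\leq Cr^{n-1}$, we obtain
\[
\int_K\Phi(x,r)\,d\cH^{n-1}\leq\frac Cr\int_{\{\dist(y,K)<r\}}\Phi(y,2r)\,dy\leq C .
\]
By Fatou's lemma, there are a density point $x_0$ of $K$ in the hypersurface, and $r_k\to0$, for which Lemma \ref{lem:blowup} applies after a rotation.

The map $\tilde v$ solves an autonomous system, so $\tilde v\in W^{2,2}_{\rm loc}(B_1)$. For $\cH^{n-1}$-a.e.\ $y\in B_1\cap\{x_n=0\}$, we therefore have $\rho^{2-n}\int_{B_\rho(y)}|\nabla^2\tilde v|^2\to0$ as $\rho\to0$. Since $\nabla\tilde v=p\otimes e_n$ in half of $B_\rho(y)$, Poincar\'e's inequality gives
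\[
\rho^{-n}\int_{B_\rho(y)}|\nabla\tilde v-p\otimes e_n|^2\to0 .
\]
Fix such a $y$ and a small $\rho$. For large $k$, Theorem \ref{thm:flat}(a) applies in $B_{\rho r_k}(x_0+r_ky)$. The concentric ball of radius $\rho r_k/4$ then does not meet $K$, which is impossible at a density point.
\end{proof}

For Theorem \ref{thm:dichotomy} we need two known results on the obstacle problem. Let $\nabla U$ be Lipschitz in $\R^n$, with $\Delta U=\chi_{\{\nabla U\neq0\}}$, and suppose that $\{\nabla U=0\}$ has positive measure. Then this set is convex; see \cite{CSS} and \cite[Chapter 5]{PSU}. As it has non-empty interior, its boundary is then $C^1$, by \cite[Theorem III]{CKS}.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Suppose that $|D\cap B_{r_k}(x_0)|\geq cr_k^n$ for some $c>0$ and $r_k\to0$. By \cite[Theorem 1.1]{FKS}, $v$ is locally Lipschitz, and $v(x_0)=0$. Along a subsequence, $v_k\to v_0$ locally uniformly and $\chi_{\Omega_k}\rightharpoonup\chi\not\equiv1$. The map $v_0$ is Lipschitz in $\R^n$, and
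\[
\ddiv(A\nabla v_0)=F\nabla\chi,\qquad(1-\chi)v_0=0,
\]
where $A$ and $F$ are evaluated at $x_0$. Passing to the limit in \eqref{eq:energy} and \eqref{eq:necas}, we get
\[
(\chi)_{y,\rho}\big(1-(\chi)_{y,\rho}\big)\leq C\rho^{-2}(|v_0|^2)_{y,2\rho}.
\]
At a.e.\ point $y$ of $\{\chi<1\}$, we have $v_0=0$ and $\nabla v_0=0$, so the right side tends to zero with $\rho$. Thus $\chi=1-\chi_{D_0}$ for a set $D_0$ of positive measure, and $\chi_{\Omega_k}$ converges strongly.

We claim that, after a linear change of variables, there is a Lipschitz vector field $V$ such that
\begin{equation}\label{eq:V}
\ddiv V=\chi,\qquad\operatorname{curl}V=0,\qquad V(0)=0,\qquad V=0\ \text{ a.e. in }D_0 .
\end{equation}

In case (ii), we change variables so that the operator becomes the Laplacian, and apply a left inverse of the new matrix $F$ to $v_0$. This gives a field with $\Delta V=\nabla\chi$. Then $\ddiv V-\chi$ and $\operatorname{curl}V$ are harmonic and vanish a.e.\ in $D_0$, so they vanish identically.

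In case (i), the bounded field $A(x)\nabla v-F(x)\chi_\Omega$ is divergence free and vanishes in $D$. We write it as $(\partial_2\psi,-\partial_1\psi)$, with $\psi$ Lipschitz and $\psi(x_0)=0$. The map $\psi$ is constant on each component of $D$. There are finitely many components, so $\psi=0$ in $D$ near $x_0$. Let $\psi_0$ be a blow-up limit of $\psi$ along $r_k$, and set $Y=(v_0,\psi_0)$. Then $Y=0$ a.e.\ in $D_0$, and solving for $\partial_2Y$ gives
\[
\partial_2Y=N\partial_1Y+b\chi,
\]
with a constant $2m\times2m$ matrix $N$ and a vector $b$. Here $b\neq0$, since $F\neq0$. The matrix $N$ has no real eigenvalue. Indeed, an eigenvector $(y_1,y_2)$ with a real eigenvalue $s$ would satisfy $A(y_1\otimes(1,s))=y_2\otimes(s,-1)$, which by ellipticity forces $y_1=y_2=0$.

Let $\mathcal K$ be the span of $b,Nb,N^2b,\dots$. The class of $Y$ modulo $\mathcal K$ solves a homogeneous elliptic system with constant coefficients. It is analytic and vanishes on $D_0$, so $Y$ takes values in $\mathcal K$. Choose a non-zero complex linear form $l$ on $\mathcal K$ with $l\circ N=s\,l$. Then $s\notin\R$, and $l(b)\neq0$ because $b$ is cyclic. The function $Q=l(Y)/l(b)$ satisfies $(\partial_2-s\partial_1)Q=\chi$. A real linear change of variables turns this into $(\partial_1+i\partial_2)Q=\chi$, and $V=(\operatorname{Re}Q,-\operatorname{Im}Q)$ satisfies \eqref{eq:V}. The claim is proved.

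Write $V=\nabla U$. Since $\ddiv V=0$ a.e.\ in $\{V=0\}$, we can take $D_0=\{\nabla U=0\}$. By the results quoted above, $D_0$ is a convex set with $C^1$ boundary, and it contains the origin.

If the origin were an interior point, then $\chi_{\Omega_k}$ and, by \eqref{eq:energy}, $\nabla v_k$ would tend to zero in $L^2$ near it. Lemma \ref{lem:interior}(iii) would then show that $\Omega$ is null near $x_0$, contrary to $x_0\in\Gamma$. So the origin lies on $\partial D_0$, and the blow-up of $D_0$ there is a half-space. By a diagonal argument, this half-space is also a blow-up of $D$ at $x_0$, and Theorem \ref{thm:perimeter}(i) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}: the counterexample}\label{sec:counter}

The building blocks are homogeneous maps of the type introduced by Ne\v{c}as \cite{Nec} and by \v{S}ver\'ak and Yan \cite{SY}. We use Lipschitz ones to encode the position of a point in the gradient of the solution. This leaves enough freedom to insert a sequence of singularities.

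Complex-valued maps are treated as real ones, with the product $\operatorname{Re}(X\cdot\overline Z)$. For two points $x,y$, we write $[w]=w(x)-w(y)$. Let $\omega=x/|x|$. For $s\in\mathbb C$ small, define
\begin{gather*}
u_s^{ij}=|x|^{s+1}\omega_i\omega_j,\qquad z_s=|x|^s\omega,\\
(\sigma_s)^{ij}_k=|x|^s\Big(\frac{n+s-1}2(\delta_{ik}\omega_j+\delta_{jk}\omega_i)-\delta_{ij}\omega_k+(1-s)\omega_i\omega_j\omega_k\Big).
\end{gather*}

\begin{lemma}\label{lem:blocks}
If $n\geq3$ and $|s|$ is small, then $\ddiv\sigma_s=0$ in $\R^n$, and
\[
[\nabla u_s]\cdot[\sigma_s]\geq3\,|[z_s]|^2,\qquad|[\nabla u_s]|+|[\sigma_s]|\leq C|[z_s]| .
\]
Also, $\nabla u_s\cdot\sigma_s\geq3|z_s|^2$ and $|\nabla u_s|+|\sigma_s|\leq C|z_s|$.
\end{lemma}

\begin{proof}
The divergences of $|x|^s\delta_{ik}\omega_j$, $|x|^s\omega_k$ and $|x|^s\omega_i\omega_j\omega_k$ are $|x|^{s-1}$ times
\[
\delta_{ij}+(s-1)\omega_i\omega_j,\qquad n+s-1,\qquad(n+s-1)\omega_i\omega_j,
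\]
respectively. Hence $\ddiv\sigma_s=0$. Next,
\[
\partial_ku_s^{ij}=|x|^s\big(\delta_{ik}\omega_j+\delta_{jk}\omega_i+(s-1)\omega_i\omega_j\omega_k\big).
\]
As $\omega\otimes\omega=z_s\otimes\overline{z_s}/|z_s|^2$, both $\nabla u_s$ and $\sigma_s$ are smooth, positively $1$-homogeneous functions of $z_s\in\mathbb C^n\setminus\{0\}$. This gives the upper bounds.

For unit vectors, $\nabla u_s(\omega)\cdot\overline{\sigma_s(\omega')}$ is an odd cubic polynomial in $t=\omega\cdot\omega'$. Its real part $k_s(t)$ depends continuously on $s$, and a direct computation gives
\[
k_0(t)=(n^2-n+1)t-t^3 .
\]
Thus $k_0'\geq4$ on $[-1,1]$. For small $s$, the function $k_s(t)-3t$ is therefore odd and non-decreasing on $[-1,1]$. With $\rho=|x|^s$ and $\rho'=|y|^s$, we conclude that
\begin{align*}
[\nabla u_s]\cdot[\sigma_s]&=(|\rho|^2+|\rho'|^2)k_s(1)-2\operatorname{Re}(\rho\overline{\rho'})k_s(t)\\
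&\geq3\big(|\rho|^2+|\rho'|^2-2\operatorname{Re}(\rho\overline{\rho'})t\big)=3|[z_s]|^2 .
\end{align*}
The one-point lower bound is the same computation with $\rho'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $\gamma>0$ so small that Lemma \ref{lem:blocks} holds for $|s|\leq\gamma$ and $q=e^{-2\pi/\gamma}<\frac13$. Let $\mathcal N$ be the compact manifold obtained from $\R^n\setminus\{0\}$ by identifying $x$ with $qx$. The map $\Theta=(z_0,z_{i\gamma})$ is a smooth embedding of $\mathcal N$.

We first localise the singular block $s=-\gamma$. We have $(\sigma_{-\gamma})_k=\partial_l\Psi_{kl}$ for the antisymmetric tensor
\[
\Psi_{kl}=\frac{(\sigma_{-\gamma})_kx_l-(\sigma_{-\gamma})_lx_k}{n-1-\gamma}.
\]
Let $\eta\in C_c^\infty(B_{1/2})$ be equal to $1$ in $B_{1/4}$, and set
\[
\hat u(x)=\sum_{j\in\mathbb Z}q^j(\eta u_{-\gamma})(q^{-j}x-e_n),\qquad\hat\sigma_k(x)=\sum_{j\in\mathbb Z}\big(\partial_l(\eta\Psi_{kl})\big)(q^{-j}x-e_n).
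\]
The terms have disjoint supports, contained in $\{x_n>0\}$. We have $\hat u\in W^{1,2}_{\rm loc}(\R^n)$, $\hat\sigma\in L^2_{\rm loc}(\R^n)$ and $\ddiv\hat\sigma=0$. Moreover, $\nabla\hat u$ and $\hat\sigma$ are smooth functions on $\mathcal N\setminus\{e_n\}$, and $\nabla\hat u$ blows up at each point $q^je_n$.

We claim that, for all $x,y\in\mathcal N\setminus\{e_n\}$,
\begin{equation}\label{eq:almost}
[\nabla\hat u]\cdot[\hat\sigma]\geq c\big(|[\nabla\hat u]|^2+|[\hat\sigma]|^2\big)-C|[\Theta]|^2 .
\end{equation}
If both points lie in $B_{1/4}(e_n)$, this is Lemma \ref{lem:blocks}. So let $y\notin B_{1/4}(e_n)$; the values at $y$ are then bounded. If $x\in B_\rho(e_n)$, with $\rho$ small and fixed, then $|z_{-\gamma}(x-e_n)|$ is large, and the claim follows from the one-point bounds in the lemma. In the remaining case both points lie outside $B_\rho(e_n)$, where $\nabla\hat u$ and $\hat\sigma$ are Lipschitz functions of $\Theta$. This proves \eqref{eq:almost}.

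Now let
\[
u=(Mu_0,\,Mu_{i\gamma},\,\hat u),\qquad\sigma=(M\sigma_0,\,M\sigma_{i\gamma},\,\hat\sigma).
\]
If $M$ is large, Lemma \ref{lem:blocks} and \eqref{eq:almost} give, for some $c>0$,
\begin{equation}\label{eq:mono}
[\nabla u]\cdot[\sigma]\geq c\big(|[\nabla u]|^2+|[\sigma]|^2+|[\Theta]|^2\big).
\end{equation}

It remains to find $\cA$ with $\sigma=\cA(\nabla u)$. For this we use Minty's change of variables \cite{Min}. Let $W=\nabla u+\sigma$. By \eqref{eq:mono}, $|[W]|\geq c|[\Theta]|$, and $|W|\to\infty$ at $e_n$. So $W$ embeds $\mathcal N\setminus\{e_n\}$ as a closed submanifold. Again by \eqref{eq:mono}, the smooth map $T:\nabla u+\sigma\mapsto\nabla u-\sigma$ on this submanifold has Lipschitz constant less than $1$. By Lemma \ref{lem:ext}, it extends to a smooth map of $\R^{m\times n}$ with Lipschitz constant $L<1$.

Since $I+T$ is a diffeomorphism, the formula
\[
\cA\Big(\frac{\xi+T(\xi)}2\Big)=\frac{\xi-T(\xi)}2
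\]
defines a smooth Lipschitz map. It is uniformly monotone, because
\[
\frac{[\xi+T(\xi)]}2\cdot\frac{[\xi-T(\xi)]}2\geq\frac{1-L^2}4|[\xi]|^2 .
\]
By construction, $\ddiv\cA(\nabla u)=\ddiv\sigma=0$. Finally, $\nabla u$ is bounded in $\{x_n<0\}$, where $\hat u=0$, and it blows up at the points $q^je_n$, which accumulate at the origin.
\end{proof}

\section{Discussions and future directions}\label{sec:discuss}

\subsection{The non-degeneracy assumptions}
Some condition on $F$ is needed in Theorem \ref{thm:flat}. If the operators do not depend on $x$, $f$ is affine and $Fe=0$ for some direction $e$, then $u=f$ is a solution for every measurable cylinder $D$ with axis $e$.

The condition $F\nu\neq0$ and \eqref{eq:close} are not enough either. Take $n=2$, $m=1$, $A=1$, $B=2$ and $f=x_2$, so that $F=e_2$. For $\delta>0$, the function $z(\zeta)=\zeta+i\delta\log\zeta$ has $\operatorname{Re}z'\geq1$ in the upper half-plane, and so it is univalent there. Its image $\Omega$ is bounded by the two curves
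\[
\{(t,\delta\log t):t>0\}\qquad\text{and}\qquad\{(-t-\pi\delta,\delta\log t):t>0\}.
\]
It looks like a half-plane with a thin channel running down to infinity. Let $v=\operatorname{Im}\zeta$ in $\Omega$ and $v=0$ outside. On $\partial\Omega$ we have $\partial_\nu v=1/|z'|=\nu_2$, so $u=f+v$ solves \eqref{eq:main}. As $\delta\to0$, the left side of \eqref{eq:close} tends to zero on every fixed ball centred at the origin, but the free boundary is not a graph. Each of the conditions (a)--(c) serves to exclude such channels.

\subsection{Open questions}
Theorem \ref{thm:dichotomy} relies on a reduction of blow-ups to the obstacle problem, which we do not have for general systems in higher dimensions. The following questions are not answered here.

\medskip
\noindent{\bf Question 1:} Does the dichotomy hold for all linear systems and all sets $D$? Does $D$ automatically have locally finite perimeter near $\Gamma_0$?

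\medskip
\noindent{\bf Question 2:} In Theorem \ref{thm:counter}, can $\cA$ be the gradient of a convex function, or $u$ be affine in $D$?

\appendix

\section{Technical tools}

In the first two lemmas we write $w^\parallel=p\cdot w/|p|^2$, and $\mathcal V$ denotes the space of $W^{1,2}$ maps in the upper half-space, or in a part of it, whose trace on $\{x_n=0\}$ is parallel to $p$.

\begin{lemma}\label{lem:linear}
Let $A$, $\Sigma$ and $p$ be as in the proof of Lemma \ref{lem:decay}. Let $w\in W^{1,2}(Z^+)$ satisfy \eqref{eq:lin} for all smooth $\vp\in\mathcal V$ with compact support in $Z$. Then $w$ is smooth up to $\{x_n=0\}$, and $\norm w_{C^2(B_{1/4}\cap Z^+)}\leq C\norm w_{W^{1,2}(Z^+)}$.
\end{lemma}

\begin{proof}
The problem is invariant under mollification in $x'$, so we may assume that all tangential derivatives of $w$ belong to $W^{1,2}$. The right side of \eqref{eq:lin} is then $-\int(\Sigma\nabla'h)\cdot\vp$, where we identify $\nabla'h$ with $(\nabla'h,0)$. We can take $\vp=\eta^2w$ with $\eta\in C_c^\infty(Z)$, $\eta\geq0$. Since $w=-ph$ on $\{x_n=0\}$, this side becomes
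\[
\int\eta^2h\,(\Sigma^Tp)\cdot\nabla'h\,dx'=-\int\eta h^2\,(\Sigma^Tp)\cdot\nabla'\eta\,dx'\leq C_\eta\int\eta|w|^2\,dx' .
\]
By integration in $x_n$, the last integral is at most $C_\eta\int_{Z^+\cap\operatorname{supp}\eta}(|w|^2+\eta|w||\nabla w|)$. Hence
\[
\int_{Z^+}\eta^2|\nabla w|^2\leq C_\eta\int_{Z^+\cap\operatorname{supp}\eta}|w|^2 .
\]
We apply this to all tangential derivatives of $w$, and recover the normal ones from $\ddiv(A\nabla w)=0$. The Sobolev embedding concludes the proof.
\end{proof}

\begin{lemma}\label{lem:higher}
Let $0\in\Gamma$ be a regular point, with normal $e_n$ and $\nabla v(0)=P_0(e_n)\neq0$. If $\cA$, $\cB$ and $f$ are smooth, or analytic, then so is $\Gamma$ near the origin.
\end{lemma}

\begin{proof}
We use a partial hodograph transform, as in \cite{KNS}. Let $p=p_0(e_n)$, $\Sigma=a(0,p\otimes e_n)$ and $A=\partial_\xi a(0,p\otimes e_n)$. The map $y=(x',v^\parallel(x))$ is a $C^{1,\alpha}$ diffeomorphism of $\overline\Omega$ onto $\{y_n\geq0\}$ near the origin. Set $W(y)=v(x)-px_n$. Then $W\in\mathcal V$, $\nabla W(0)=0$ and $x=y-W^\parallel e_n$, and $\Gamma$ is the graph of $-W^\parallel(\cdot,0)$.

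Let $X=I-e_n\otimes\nabla W^\parallel$. Since $\ddiv g=0$ in $D$, equation \eqref{eq:v} becomes
\begin{multline*}
\int_{\{y_n>0\}}\big(a(x,p\otimes e_n+\nabla W\,X^{-1})+g(x)\big)\operatorname{cof}X\cdot\nabla\vp\\
+\int_{\{y_n=0\}}g(x)(e_n+\nabla'W^\parallel)\cdot\vp=0 .
\end{multline*}
As $g(0)=0$, its linearisation with respect to $\nabla W$ at the origin is
\[
\mathcal Q(w,\vp)=\int_{\{y_n>0\}}A\nabla w\cdot\nabla\vp+(\Sigma\nabla w^\parallel)\cdot\partial_n\vp-\partial_nw^\parallel\,\Sigma\cdot\nabla\vp .
\]
The last two terms integrate to $\int_{\{y_n=0\}}w^\parallel\,\Sigma\cdot\nabla\vp$, so $\mathcal Q$ is the form in \eqref{eq:lin}. They cancel when $\vp=w\in\mathcal V$ has compact support. Thus $\mathcal Q$ is coercive on $\mathcal V$.

Coercivity and Lemma \ref{lem:linear} are what Campanato's method \cite[Chapter 5]{GM} requires. They give the boundary $C^{1,\alpha}$ estimate for $w\in\mathcal V$ satisfying
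\[
\mathcal Q(w,\vp)=\int_{\{y_n>0\}}G\cdot\nabla\vp+\int_{\{y_n=0\}}G'\cdot\vp\qquad(\vp\in\mathcal V),
\]
with $G,G'\in C^{0,\alpha}$. A tangential difference quotient $w$ of $W$ is $C^{1,\alpha}$ and solves such a problem, with $G=R\nabla w+G_0$ and $G'=R'\nabla'w+G_0'$. Here $R,R',G_0,G_0'$ are bounded in $C^{0,\alpha}$ independently of the increment, and $R,R'$ are uniformly small near the origin. Absorbing the terms in $R$ and $R'$, we obtain $\nabla'W\in C^{1,\alpha}$. The equation then gives $W\in C^{2,\alpha}$.

So $W$ is a classical solution of an elliptic system. Its boundary conditions are $W-pW^\parallel=0$ and the component along $p$ of the natural condition. They satisfy the complementing condition at the origin, since $\mathcal Q$ is coercive. By \cite[Theorem 11.1]{ADN} and \cite[Theorem 6.8.2]{Mor}, $W$ is smooth, or analytic, up to $\{y_n=0\}$.
\end{proof}

\begin{lemma}\label{lem:ext}
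Let $\mathcal M\subset\R^N$ be a smooth submanifold without boundary, closed as a set. Let $T:\mathcal M\to\R^N$ be smooth and $L$-Lipschitz for the Euclidean distance. For every $L'>L$, $T$ has a smooth $L'$-Lipschitz extension to $\R^N$.
\end{lemma}

\begin{proof}
Let $T_0$ be an $L$-Lipschitz extension, given by Kirszbraun's theorem, and let $\delta>0$. In a thin open neighbourhood $\mathcal U$ of $\mathcal M$, the nearest point projection $\Pi$ is smooth and $\norm{\nabla(T\circ\Pi)}\leq L+\delta$. There we also have $|T_0-T\circ\Pi|\leq Ld$, where $d=\dist(\cdot,\mathcal M)$.

Let $\rho=\dist(\cdot,\R^N\setminus\mathcal U)$ and $\psi=\min\{1,\delta\log^+(\rho/d)\}$. Then $\psi=1$ near $\mathcal M$, the support of $\psi$ lies in $\mathcal U$, and $d|\nabla\psi|\leq2\delta$. Hence
\[
T_1=\psi\,T\circ\Pi+(1-\psi)T_0
\]
is an extension which is smooth near $\mathcal M$ and has Lipschitz constant at most $L+\delta+2L\delta$.

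Take a smooth locally finite partition of unity $\{\psi_i\}_{i\geq0}$ such that $\psi_0=1$ near $\mathcal M$, $T_1$ is smooth near the support of $\psi_0$, and the other supports are compact. Let $T_1^i$ be a mollification of $T_1$ with $|\nabla\psi_i||T_1^i-T_1|\leq2^{-i}\delta$. Then $\psi_0T_1+\sum_{i\geq1}\psi_iT_1^i$ is a smooth extension with Lipschitz constant at most $L+2\delta+2L\delta$. It suffices to take $\delta$ small.
\end{proof}

\end{document}
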